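# A short proof of the Lefschetz–Lunts formula for deformation quantization modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a compact complex manifold with a DQ-algebroid. Petit proved that a Hochschild class on $X\times X^a$ acts on the Hochschild homology of $X$ with trace equal to its pairing with the diagonal. We derive this formula, in full generality, from the fact that the diagonal class is a unit for composition, applied on $X\times X^a$ as well as on $X$. The proof needs neither the associativity of composition nor any comparison between the integration maps of different manifolds.

## 1. Introduction

Put $k=\mathbb C[[\hbar]]$. By a *space* we mean a compact complex manifold $X$ with a DQ-algebroid $\mathcal A_X$. The same manifold with the opposite algebroid is $X^a$, and $\mathcal C_X$ is the diagonal bimodule on $X\times X^a$.

Kashiwara and Schapira [KS] attach to $X$ a perfect complex of $k$-modules $\mathbb{HH}(X)$, its Hochschild homology. Each $M\in D^b_{\rm coh}(\mathcal A_X)$ has a class $\operatorname{hh}(M)$ in $\mathrm{HH}_0(X)=H^0\mathbb{HH}(X)$. For any three spaces there is a composition
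$$
\cup_Y:\ \mathbb{HH}(X\times Y^a)\otimes^{\rm L}_k\mathbb{HH}(Y\times W^a)\longrightarrow \mathbb{HH}(X\times W^a).
$$
In particular, a class $\lambda\in\mathrm{HH}_0(X\times X^a)$ defines an endomorphism $\Phi_\lambda=\lambda\cup_X(-)$ of $\mathbb{HH}(X)$. Write $\Delta_X=\operatorname{hh}(\mathcal C_X)$.

**Theorem** (Petit [Pe, Theorem 4.1]). *For every space $X$ and every $\lambda\in \mathrm{HH}_0(X\times X^a)$,*
$$
\operatorname{Tr}(\Phi_\lambda)=\Delta_{X^a}\cup_{X\times X^a}\lambda\qquad\text{in }k .
$$

**Corollary** (Petit). *For every $\mathcal K\in D^b_{\rm coh}(\mathcal A_{X\times X^a})$,*
$$
\operatorname{Tr}(\Phi_{\operatorname{hh}(\mathcal K)})=\chi\Big(\mathrm R\Gamma\big(X\times X;\ \mathcal C_{X^a}\otimes^{\rm L}_{\mathcal A_{X\times X^a}}\mathcal K\big)\Big).
$$

### Earlier proofs

Lunts [L], building on Shklyarov [S], proved the formula for kernels on smooth projective varieties and on smooth proper dg algebras. Other proofs and generalizations are due to Polishchuk [Po] and Cisinski–Tabuada [CT], and, in 2-categorical form, to Ben-Zvi–Nadler [BN] and Campbell–Ponto [CP]. As far as I know, none of these frameworks has been shown to cover DQ-modules on arbitrary compact complex manifolds, and Petit's is the only published proof in that setting.

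In [L] and [Po], the pairing on Hochschild homology is defined by means of the diagonal kernel. For DQ-modules, each space has its own integration map, built from its own dualizing complex. The left side of the theorem integrates over $X$ and the right side over $X\times X^a$, so a proof must connect the two.

Petit proves an abstract trace formula for symmetric monoidal functors satisfying six axioms, and then checks the axioms. Three of them compare different integrations:

- associativity of $\cup$, his (P2), which is the longest step and is given as a sketch;
- reduction of the pairing on $X$ to the pairing with the diagonal on the square, his (P5);
- invariance of the pairing on a product under exchange of the factors, his (P6).

### What is new

The proof below dispenses with these three verifications and with the abstract trace formalism. Put $Z=X\times X^a$. The diagonal of $Z$ is the product of the diagonals of $X$ and $X^a$, so a Künneth decomposition of $\Delta_X$ gives one of $\Delta_Z$. Substituting it into the unit law
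$$
\lambda=\Delta_Z\cup_Z\lambda
$$
expresses the matrix entries of $\Phi_\lambda$ as pairings with $\lambda$ over $Z$. The theorem is the signed sum of the diagonal entries.

Two ingredients are shared with Petit's proof. One is the unit law, which both proofs quote from [KS]. The other is the Künneth isomorphism, which is reproved here. The two remaining lemmas follow by naturality from the definitions.

## 2. Definitions and quoted results

This section recalls material from [KS]. All functors are derived, and the Koszul sign rule is in force. We use the following notation.

- $X^e=X\times X^a$.
- $D'M=\mathrm R\mathcal Hom_{\mathcal A}(M,\mathcal A)$.
- $\boxtimes$ is the external product of DQ-modules: the external tensor product $\boxtimes_k$, followed by extension of scalars to $\mathcal A_{X\times Y}$.
- $*$ is convolution of kernels. For $N$ on $X^a$ and $M$ on $X$, it is $N*M=\mathrm R\Gamma(X;N\otimes_{\mathcal A_X}M)$.

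By definition, $\mathbb{HH}(X)=\mathcal C_{X^a}*\mathcal C_X$, the convolution being over $X^e$.

### 2.1. External products

There is a natural morphism
$$
(N\otimes_{\mathcal A_X}M)\boxtimes_k(N'\otimes_{\mathcal A_Y}M')\longrightarrow (N\boxtimes N')\otimes_{\mathcal A_{X\times Y}}(M\boxtimes M'),\tag{1}
$$
given on flat resolutions by
$$
(n\otimes m)\otimes(n'\otimes m')\longmapsto(-1)^{|m||n'|}(n\boxtimes n')\otimes(m\boxtimes m').
$$
Exchanging the two middle factors identifies $X^e\times Y^e$ with $(X\times Y)^e$, and $\mathcal C_X\boxtimes\mathcal C_Y$ with $\mathcal C_{X\times Y}$. Thus (1) induces
$$
\times:\ \mathbb{HH}(X)\otimes_k\mathbb{HH}(Y)\longrightarrow\mathbb{HH}(X\times Y).\tag{2}
$$
The formula shows that $\times$ is associative, has unit $1\in\mathbb{HH}(\mathrm{pt})=k$, and commutes with isomorphisms of spaces. It also shows that the exchange $X\times Y\simeq Y\times X$ carries $a\times b$ to $(-1)^{|a||b|}\,b\times a$.

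### 2.2. Hochschild classes

The class $\operatorname{hh}(M)$ is the image of $\mathrm{id}_M$ under
$$
\mathrm R\mathcal Hom(M,M)\xleftarrow{\ \sim\ }D'M\otimes_{\mathcal A_X}M\xrightarrow{\ \sim\ }\mathcal C_{X^a}\otimes_{\mathcal A_{X^e}}(M\boxtimes D'M)\longrightarrow\mathcal C_{X^a}\otimes_{\mathcal A_{X^e}}\mathcal C_X ,\tag{3}
$$
where $X$ is identified with the diagonal [KS, §4.1]. The outer arrows are induced by evaluation of $D'M$ on $M$. The middle arrow is $\varphi\otimes m\mapsto(-1)^{|\varphi||m|}\,1\otimes(m\boxtimes\varphi)$.

### 2.3. Composition

We recall the construction in [KS, Proposition 4.2.1]. The dualizing bimodule $\omega_X$ is invertible, with inverse $\omega_X^{-1}\simeq D'\mathcal C_{X^a}$ [KS, Theorem 2.5.7]. Hence
$$
\mathbb{HH}(X)\simeq\operatorname{RHom}(\omega_X^{-1},\mathcal C_X)\simeq\operatorname{RHom}(\mathcal C_X,\omega_X).
$$
The first step is the duality isomorphism $N\otimes M\simeq \mathrm R\mathcal Hom(D'N,M)$. The second is tensoring on the right with $\omega_X$. Write $a^\flat$ and $a^\sharp$ for the two morphisms corresponding to a class $a$.

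On $X\times Y^a$, perform the first step in both factors and the second step in the factor $Y^a$ only. This identifies a class $\mu$ with a morphism of the same degree
$$
\widetilde\mu:\ S_{XY}\to T_{XY},\qquad S_{XY}=\omega_X^{-1}\boxtimes\mathcal C_{Y^a},\qquad T_{XY}=\mathcal C_X\boxtimes\omega_{Y^a}.
$$

The middle space $Y$ supplies two morphisms of degree zero,
$$
u:\ k\to\mathcal C_{Y^a}*\omega_Y^{-1},\qquad t:\ \omega_{Y^a}*\mathcal C_Y\to k .
$$
The morphism $u$ corresponds to the identity of $\mathcal C_{Y^a}$. To define $t$, one maps $\omega_{Y^a}\otimes_{\mathcal A_{Y^e}}\mathcal C_Y$ to the quantized de Rham complex of $Y$, which resolves $k_Y[2\dim_{\mathbb C} Y]$, and integrates.

The same constructions, with the outer variables as parameters, give
$$
\hat u:\ S_{XW}\to S_{XY}*S_{YW},\qquad \hat t:\ T_{XY}*T_{YW}\to T_{XW}.
$$
To state this precisely, let
$$
\pi:\ P\boxtimes(N*M)\boxtimes Q\longrightarrow(P\boxtimes N)*(M\boxtimes Q)
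$$
be the projection morphism for convolution over $Y^e$. It is natural in all four modules, and
$$
\hat u=\pi\circ(1\boxtimes u\boxtimes1),\qquad \hat t\circ\pi=1\boxtimes t\boxtimes1.\tag{4}
$$
The first equality is the definition of $\hat u$. For the second, $\hat t$ is defined using the de Rham complex along $Y$ with coefficients in $T_{XW}$. On the source of $\pi$, the map to that complex, the inclusion of the sections constant along $Y$, and the integration are the corresponding maps for $Y$ tensored with the identity of $T_{XW}$.

The composition of classes is defined by
$$
\widetilde{\mu\cup_Y\nu}=\hat t\circ(\widetilde\mu*\widetilde\nu)\circ\hat u.\tag{5}
$$
For $X=W=\mathrm{pt}$, it pairs a class $b$ on $Y^a$ with a class $c$ on $Y$:
$$
\langle b,c\rangle_Y:=b\cup_Yc=t\circ(b^\sharp*c^\flat)\circ u\ \in k.
$$
This scalar is zero unless $|b|+|c|=0$.

### 2.4. Quoted results

The proof of the theorem uses three published results.

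**(A) Finiteness** [KS, Theorem 3.2.1]. Convolution over a compact manifold preserves $D^b_{\rm coh}$. In particular, $\mathbb{HH}(X)$ has bounded, finitely generated cohomology over $k$.

**(B) The classical Künneth formula** [Ka]; see also [D, Chapter IX]. For coherent analytic sheaves $E,E'$ on compact complex manifolds $X,Y$, the natural map
$$
\mathrm R\Gamma(X;E)\otimes_{\mathbb C}\mathrm R\Gamma(Y;E')\to\mathrm R\Gamma(X\times Y;\,p^*E\otimes_{\mathcal O}q^*E')
$$
is an isomorphism, where $p,q$ are the projections. By truncation, the same holds for bounded complexes with coherent cohomology.

**(C) The unit law** [KS, Lemma 4.3.2]. For all spaces $Y,W$ and all $\mu\in\mathrm{HH}_0(Y\times W^a)$, one has $\Delta_Y\cup_Y\mu=\mu$. We use no other assertion of that lemma.

## 3. Three lemmas on external products

**Lemma 1.** *For homogeneous classes $a,b,c,d$ on $X,Y^a,Y,W^a$ respectively,*
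$$
(a\times b)\cup_Y(c\times d)=\langle b,c\rangle_Y\ a\times d.
$$
*In particular, taking $W=\mathrm{pt}$ and $d=1$, we have $(a\times b)\cup_Yc=\langle b,c\rangle_Y\,a$.*

*Proof.* The duality isomorphism is given by evaluation, so it turns (1) into the external product of morphisms. Tensoring with $\omega_{Y^a}$ affects only the second factor. Therefore $\widetilde{a\times b}=a^\flat\boxtimes b^\sharp$, and likewise $\widetilde{c\times d}=c^\flat\boxtimes d^\sharp$.

By (5), (4) and the naturality of $\pi$, the left side corresponds to
$$
\begin{aligned}
&\hat t\circ\big((a^\flat\boxtimes b^\sharp)*(c^\flat\boxtimes d^\sharp)\big)\circ\pi\circ(1\boxtimes u\boxtimes1)\\
&\qquad=\hat t\circ\pi\circ\big(a^\flat\boxtimes(b^\sharp*c^\flat)\boxtimes d^\sharp\big)\circ(1\boxtimes u\boxtimes1)\\
&\qquad=a^\flat\boxtimes\big(t\circ(b^\sharp*c^\flat)\circ u\big)\boxtimes d^\sharp\\
&\qquad=\langle b,c\rangle_Y\ a^\flat\boxtimes d^\sharp .
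\end{aligned}
$$
No sign occurs, because $u,t,\pi$ have degree zero and the order of $a,b,c,d$ is unchanged. ∎

**Lemma 2.**

1. *The exchange $X\times X^a\simeq X^a\times X$ carries $\Delta_X$ to $\Delta_{X^a}$.*
2. *Exchanging the two middle factors of $X\times X^a\times Y\times Y^a$ carries $\Delta_X\times\Delta_Y$ to $\Delta_{X\times Y}$.*

*Proof.* The first exchange carries $\mathcal C_X$ to $\mathcal C_{X^a}$, and the second carries $\mathcal C_X\boxtimes\mathcal C_Y$ to $\mathcal C_{X\times Y}$. Definition (3) is invariant under isomorphisms of spaces and of modules. This proves the first assertion and reduces the second to
$$
\operatorname{hh}(M\boxtimes N)=\operatorname{hh}(M)\times\operatorname{hh}(N).
$$

Each of the four terms of (3) has an external product. On the first term it is the external product of morphisms. On the others it is given by (1), together with the canonical map $D'M\boxtimes D'N\to D'(M\boxtimes N)$.

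By definition, that canonical map is adjoint to the product of the evaluations for $M$ and $N$. Hence the two outer arrows of (3) commute with external products. The middle arrow does too, since it only reorders factors and inserts $1=1\boxtimes1$. The claim now follows from $\mathrm{id}_M\boxtimes\mathrm{id}_N=\mathrm{id}_{M\boxtimes N}$. ∎

The last lemma is also in [Pe], and we follow its method of reduction modulo $\hbar$.

**Lemma 3.** *The morphism (2) is an isomorphism.*

*Proof.* The functor $\operatorname{gr}=\mathbb C\otimes_k(-)$ is the cone of multiplication by $\hbar$. It commutes with $\mathrm R\Gamma$ and with tensor products. Put
$$
E_X=\operatorname{gr}\big(\mathcal C_{X^a}\otimes_{\mathcal A_{X^e}}\mathcal C_X\big).
$$
This is a complex of $\mathcal O_{X\times X}$-modules. Locally it is the derived tensor square of the structure sheaf of the diagonal, so its cohomology is bounded and coherent.

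Pullback of $\mathcal O$-modules commutes with tensor products. The reduction of (1) is therefore the canonical map
$$
E_X\boxtimes_{\mathbb C}E_Y\longrightarrow p^*E_X\otimes_{\mathcal O}q^*E_Y\simeq E_{X\times Y}.
$$
By (B), the reduction of (2) is an isomorphism. Thus $\hbar$ acts invertibly on the cohomology of the cone of (2). That cohomology is finitely generated by (A), so it vanishes by Nakayama's lemma. ∎

## 4. Proof of the theorem

Let $F=\mathbb C((\hbar))$. For a space $Y$, put
$$
V^n(Y)=H^n\mathbb{HH}(Y)\otimes_kF,\qquad V(Y)=\bigoplus_nV^n(Y).
$$
Represent $\Phi_\lambda$ by an endomorphism of a bounded complex of finite free $k$-modules. Its trace is the alternating sum of the traces on the terms. After extension to $F$, this equals the supertrace on the cohomology $V(X)$. Since $k\to F$ is injective, it suffices to prove the formula over $F$. There Lemma 3 gives $V(X\times Y)=V(X)\otimes_FV(Y)$.

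**Step 1: the unit law on $X$.** This step is the familiar description of the diagonal by dual families, as in [S], [L] and [Po]. Write
$$
\Delta_X=\sum_i e_i\times f_i,\qquad e_i\in V^{n_i}(X),\quad f_i\in V^{-n_i}(X^a),
$$
with as few terms as possible. Then the $e_i$ are linearly independent, and so are the $f_i$. By (C) and Lemma 1,
$$
\sum_ie_i\times f_i=\Delta_X\cup_X\Delta_X=\sum_{i,j}\langle f_i,e_j\rangle_X\ e_i\times f_j .
$$
Comparing coefficients gives
$$
\langle f_i,e_j\rangle_X=\delta_{ij}.\tag{6}
$$

**Step 2: the unit law on $Z=X\times X^a$.** The first part of Lemma 2 gives
$$
\Delta_{X^a}=\sum_j(-1)^{n_j}f_j\times e_j .\tag{7}
$$
By the second part, $\Delta_Z$ is obtained from
$$
\Delta_X\times\Delta_{X^a}=\sum_{i,j}(-1)^{n_j}\,e_i\times f_i\times f_j\times e_j
$$
by exchanging the two middle factors. Thus
$$
\Delta_Z=\sum_{i,j}(-1)^{n_j+n_in_j}\,(e_i\times f_j)\times(f_i\times e_j).
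$$
Put $c_{ij}=\langle f_i\times e_j,\lambda\rangle_Z$. Since $\lambda$ has degree zero, $c_{ij}=0$ unless $n_i=n_j$, and in that case $n_j+n_in_j$ is even. So (C) and Lemma 1, applied with middle space $Z$, give
$$
\lambda=\Delta_Z\cup_Z\lambda=\sum_{i,j}c_{ij}\ e_i\times f_j .\tag{8}
$$

**Step 3: the trace.** By (8) and Lemma 1,
$$
\Phi_\lambda(x)=\sum_{i,j}c_{ij}\,\langle f_j,x\rangle_X\ e_i\qquad(x\in V(X)).
$$
The image lies in the graded subspace spanned by the $e_i$, so the supertrace can be computed on that subspace. By (6), $\Phi_\lambda(e_j)=\sum_ic_{ij}e_i$. Using (7), we conclude that
$$
\operatorname{Tr}(\Phi_\lambda)=\sum_i(-1)^{n_i}c_{ii}
=\Big\langle\sum_i(-1)^{n_i}f_i\times e_i,\ \lambda\Big\rangle_Z
=\Delta_{X^a}\cup_{X\times X^a}\lambda .\qquad∎
$$

**Proof of the corollary.** As in [Pe], we use [KS, Theorem 4.3.5] with both outer manifolds equal to a point. It states that
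$$
\operatorname{hh}(N)\cup_Z\operatorname{hh}(M)=\operatorname{hh}(N*M)
$$
for $N\in D^b_{\rm coh}(\mathcal A_{Z^a})$ and $M\in D^b_{\rm coh}(\mathcal A_Z)$. On a point, (3) is the trace map, so the right side is $\chi(N*M)$. Take $N=\mathcal C_{X^a}$ and $M=\mathcal K$, and apply the theorem to $\lambda=\operatorname{hh}(\mathcal K)$. ∎

**Remark.** Any proof needs some input that normalizes the integration maps. If $t$ is multiplied by $2^{\dim Y}$ on every connected space $Y$, then Lemmas 1–3 still hold, but the two sides of the theorem are multiplied by $2^{\dim X}$ and $4^{\dim X}$. The unit law provides this normalization. The proof shows that, apart from their defining relation (4), nothing else about the integration maps is needed.
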